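\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\TT}{\mathsf T}
\newcommand{\PP}{\mathsf P}
\newcommand{\BB}{\mathsf B}
\newcommand{\Bop}{\mathsf B^{\mathrm{op}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\length}{length}
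\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The intersection of Poincar\'e holonomy varieties]{The intersection of Poincar\'e holonomy varieties: a counterexample, and a short proof for opposite orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Baba states that the holonomy varieties of two distinct marked Riemann surfaces of genus $g\ge2$ meet in a non-empty discrete set. We show that this is false as stated. If the surfaces differ by the $n$-th power of a Dehn twist, $n\ge2$, then the intersection has dimension at least $3g-4$.

For surfaces of opposite orientations the statement is true. We give a short proof, which also shows that the intersection is infinite. It uses one function, a renormalized volume, which is both locally constant and proper on the intersection. We do not settle non-emptiness for an arbitrary pair with the same orientation.
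\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$. Write $\TT$ for its Teichm\"uller space and $\TT^*$ for that of $S$ with the orientation reversed. By Bers' simultaneous uniformization theorem \cite{Be60}, each pair $(X,Y)\in\TT\times\TT^*$ is the conformal boundary of a quasi-Fuchsian manifold. In particular, $X$ and $Y$ carry $\CP^1$-structures with the same holonomy. This paper concerns the set of all such pairs of $\CP^1$-structures.

Let $\PP$ and $\PP^*$ be the spaces of marked $\CP^1$-structures over $\TT$ and $\TT^*$, and let $\Hol$ be the holonomy map to the $\PSL(2,\C)$-character variety $\chi$. The structures on a fixed $X\in\TT\sqcup\TT^*$ form a space $\PP_X\cong\C^{3g-3}$, and $\chi_X=\Hol(\PP_X)$ is the \emph{Poincar\'e holonomy variety} of $X$. Following \cite{Ba23}, let $\BB$ be the space of ordered pairs of distinct $\CP^1$-structures with equal holonomy. Let $\Psi\colon\BB\to(\TT\sqcup\TT^*)^2$ record their complex structures.

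The main theorem of \cite{Ba23}, Theorem C there, is the following assertion.
\begin{equation}\tag{$*$}\label{star}
\text{\emph{If $X\ne Y$ in $\TT\sqcup\TT^*$, then $\chi_X\cap\chi_Y$ is non-empty and discrete.}}
\end{equation}
It cannot be proved in this generality, because it has counterexamples in every genus.

\begin{thm}\label{tCounter}
Let $X\in\TT\sqcup\TT^*$, let $T_\gamma$ be the Dehn twist about an essential simple closed curve $\gamma$, and let $n\ge2$. Then $Y=T_\gamma^nX$ differs from $X$, and $\chi_X\cap\chi_Y$ contains a non-empty analytic set of dimension $3g-4\ge2$.
\end{thm}

The reason is that $T_\gamma^n$ fixes every representation sending $\gamma$ to an element of order $n$, and this is only one equation on $\chi_X$. It follows that $\Psi$ is not open and lacks the path lifting property, contrary to \cite[Theorem A]{Ba23} (Corollary~\ref{cNotOpen}). Requiring $X$ and $Y$ to be non-isomorphic as unmarked surfaces does not repair \eqref{star} (Remark~\ref{rCover}).

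In these examples $X$ and $Y$ have the same orientation. For opposite orientations, which is the setting of Bers' theorem, we prove \eqref{star} in a stronger form.

\begin{thm}\label{tOpposite}
For all $X\in\TT$ and $Y\in\TT^*$, the intersection $\chi_X\cap\chi_Y$ is an infinite, closed, discrete subset of $\chi$.
\end{thm}

The same argument describes $\Psi$ on $\Bop=\BB\cap(\PP\times\PP^*)$.

\begin{thm}\label{tCovering}
The map $\Psi\colon\Bop\to\TT\times\TT^*$ is a local branched covering map. Every piecewise real-analytic path lifts, starting at any point over its initial point. In particular, each component of $\Bop$ maps onto $\TT\times\TT^*$.
\end{thm}

To prove these two theorems, we attach to $(C,D)\in\Bop$ a real number $W(C,D)$. It is the volume between the two Epstein surfaces in $\HH^3$, subtracted from explicit boundary terms. An application of Stokes' theorem shows that $W$ does not change while the complex structures stay fixed. A second application, in the form of the linear isoperimetric inequality, shows that $W$ tends to infinity with the Schwarzian derivatives of $C$ and $D$. The components of $\chi_X\cap\chi_Y$ are therefore compact, and so they are points. No train tracks, measured laminations, limiting trees or asymptotic solutions of differential equations are needed, and no result of \cite{Ba23} is used.

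The plan of bounding each component by a conserved quantity is Baba's; he uses an integer-valued cocycle built from train tracks. On quasi-Fuchsian pairs, $-W$ is, up to normalization, the renormalized volume of Krasnov and Schlenker \cite{KS08}, or the Liouville action of Takhtajan and Teo \cite{TT03}. Its variation formula is known there; see also \cite{BB24}. We derive the formula directly, because our holonomy need not be discrete. The new point is that $W$ is proper on the fibers of $\Psi$.

For $Y=\overline X$, Tan \cite{Tan26} recently proved discreteness, allowing punctures, by means of limiting actions on trees. Discreteness of the real points of $\chi_X$ goes back to Faltings \cite{Fa83}, and Dimakis and Wentworth \cite{DW26} have extended it to higher rank. Infinitude of $\chi_X\cap\chi_Y$ is stated in \cite{Ba25}, with proofs that rely on \cite{Ba23}. As in one of those proofs, we start from Tanigawa's theorem \cite{Tg97}. We have not found Theorem~\ref{tCounter} in the literature.

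Two things are not proved here. First, Theorem~\ref{tCovering} does not treat arbitrary continuous paths. Second, for equal orientations we know that $\chi_X\cap\chi_Y$ is discrete for almost every pair (Remark~\ref{rSard}), but we prove it non-empty only for special pairs such as those of Theorem~\ref{tCounter}. In \cite{Ba23, Ba25}, non-emptiness is deduced from path lifting, which fails for equal orientations. This leaves the following part of \eqref{star}.

\begin{question}
Is $\chi_X\cap\chi_Y$ non-empty for all distinct $X,Y\in\TT$?
\end{question}

\subsection{Outline of this paper}
Standard facts are collected in \S\ref{sPrelim}. Theorem~\ref{tCounter} is proved in \S\ref{sSame}, which the later sections do not use. In \S\ref{sEpstein} we write down Epstein surfaces explicitly, and in \S\ref{sVolume} we establish the two properties of $W$. Discreteness follows in \S\ref{sDiscrete}. Path lifting and infinitude follow in \S\ref{sComplete}.

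\section{Preliminaries}\label{sPrelim}

\subsection{$\CP^1$-structures}
A general reference is \cite{Du09}.

\subsubsection{The holonomy map}
We use two classical facts.
\begin{itemize}
\item[(H1)] The holonomy of a $\CP^1$-structure on $S$ is non-elementary, and $\Hol$ is a local biholomorphism from $\PP\sqcup\PP^*$ to the smooth part of $\chi$ \cite{He75, Ea81, Hu81}.
\item[(H2)] For each $X$, the map $\Hol\colon\PP_X\to\chi$ is a proper holomorphic embedding \cite[\S11.4]{GKM00}.
\end{itemize}
By (H1), $\BB$ is a complex manifold of dimension $6g-6$, and $\Psi$ is holomorphic. The part $\Bop$ is closed in $\PP\times\PP^*$. For $X\ne Y$, the fiber $\Psi^{-1}(X,Y)$ is a closed analytic subset of $\PP_X\times\PP_Y\cong\C^{6g-6}$. By (H2), $\Hol$ identifies it with the closed set $\chi_X\cap\chi_Y$.

\subsubsection{The Schwarzian parametrization}
Identify the universal cover of $X$ with the upper half-plane. A structure $C\in\PP_X$ corresponds to a holomorphic quadratic differential $q(z)\,dz^2$ on $X$. Its developing map is $v_1/v_2$, where the column vector $v=(v_1,v_2)^{\mathsf t}$ satisfies
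\begin{equation}\label{eODE}
v''+\tfrac12\,q\,v=0,\qquad \det(v,v')=1 .
\end{equation}
Let $\rho$ be the holonomy. If $\gamma$ is a deck transformation, write $\gamma'=j^{-2}$, where $j$ is an affine function of $z$ with real coefficients. Then
\begin{equation}\label{eMonodromy}
j\cdot(v\circ\gamma)=\pm\rho(\gamma)\,v .
\end{equation}
We put
\[
\lambda=\frac1{2\Im z},\qquad \theta=\lambda\,dz,\qquad \omega=\tfrac i2\,\theta\wedge\bar\theta,\qquad p=-\frac{q}{2\lambda^2}.
\]
The hyperbolic metric is $4|\theta|^2$, so $\int_X\omega=\pi(g-1)$. The function $|p|$ descends to $X$, and we set $\|C\|=\sup_X|p|$. This is a continuous norm on the vector bundles $\PP\to\TT$ and $\PP^*\to\TT^*$.

The universal curves over $\TT$ and $\TT^*$ are smooth fiber bundles over contractible bases. We fix smooth trivializations compatible with the markings. Each $X$ is then an actual complex structure on $S$, and it depends smoothly on the point of Teichm\"uller space, as does its hyperbolic metric.

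\subsection{Complex geometry}
The following facts can be found in \cite{Lo91}.
\begin{itemize}
\item[(C1)] The irreducible components of an analytic set are closed and form a locally finite family. The regular points of each component form a connected dense subset. A compact irreducible analytic subset of $\C^n$ is a point.
\item[(C2)] The common zero set of $k$ holomorphic functions on an $n$-manifold has dimension at least $n-k$ at each of its points. If $k<n$, it contains a non-constant holomorphic disk centered at any given one of its points.
\item[(C3)] A holomorphic map between complex manifolds of equal dimension is open if and only if its fibers are discrete. It is then a \emph{local branched covering map}: each point has a neighborhood that is mapped properly, with finite fibers, onto an open set.
\end{itemize}

\section{Equal orientations}\label{sSame}

Fix $X$ and an essential simple closed curve $\gamma$, which we also regard as an element of $\pi_1(S)$. Let $\rho_C$ denote the holonomy of $C\in\PP_X$.

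\begin{lemma}\label{lTrace}
The entire function $h(C)=\tr^2\rho_C(\gamma)$ on $\PP_X$ takes every complex value.
\end{lemma}

\begin{proof}
Let $Z$ have the orientation opposite to that of $X$. The quasi-Fuchsian representation uniformizing $X$ and $Z$ lies in $\chi_X$. It sends $\gamma$ to an element whose translation length is positive and, by Bers' inequality \cite{Be70}, at most twice the hyperbolic length of $\gamma$ on $Z$. The latter can be arbitrarily small. Hence $h$ is not constant.

Next we recall the usual growth estimate (compare \cite{Du17}). Put $t=(1+\|C\|)^{1/2}$, and normalize $(v,v')$ to be the identity matrix at a point $z_0$. By \eqref{eODE},
\[
(v,\;v'/t)'=(v,\;v'/t)\begin{pmatrix}0&-q/2t\\ t&0\end{pmatrix},
\]
and the coefficient matrix is $O(t)$ along a fixed path from $z_0$ to $\gamma z_0$. Gronwall's inequality, together with \eqref{eMonodromy} and its derivative, gives $|h(C)|\le ke^{kt}$ for a constant $k$.

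Thus, on a suitable complex line, $h$ is a non-constant entire function of order at most $1/2$. By Hadamard's factorization theorem, such a function omits no value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tCounter}]
Points of Teichm\"uller space have finite stabilizers in the mapping class group, and $T_\gamma$ has infinite order. So $Y\ne X$.

By Lemma~\ref{lTrace}, the set
\[
H=\{C\in\PP_X : h(C)=4\cos^2(\pi/n)\}
\]
is a non-empty hypersurface in $\C^{3g-3}$. For $C\in H$, the element $\rho_C(\gamma)$ is a rotation by $2\pi/n$, so $\rho_C(\gamma^n)=1$ in $\PSL(2,\C)$.

Take the base point outside the annulus supporting $T_\gamma$. Then $T_\gamma^{-n}$ changes a based loop by inserting a conjugate of $\gamma^{\pm n}$ at each crossing with $\gamma$. Hence $\rho_C\circ(T_\gamma^{-n})_*=\rho_C$. The left side is the holonomy of the re-marked structure $T_\gamma^nC\in\PP_Y$. Therefore $\Hol(H)\subset\chi_X\cap\chi_Y$, and $\Hol(H)$ has dimension $3g-4$ by (H2).
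\end{proof}

\begin{corollary}\label{cNotOpen}
The map $\Psi\colon\BB\cap(\PP\times\PP)\to\TT\times\TT$ is not open. Moreover, some path in the complement of the diagonal has no lift from a prescribed point over its initial point.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{tCounter} and (C3). So there are a point $x\in\BB\cap(\PP\times\PP)$, a neighborhood $U$ of $x$, and points $y_k\notin\Psi(U)$ converging to $\Psi(x)$. Take a path $\sigma$ with $\sigma(0)=\Psi(x)$ and $\sigma(1/k)=y_k$. A lift starting at $x$ would initially stay in $U$, which is impossible.
\end{proof}

\begin{remark}\label{rCover}
There are also counterexamples in which the two surfaces are not isomorphic. Choose $X$ with a unique shortest closed geodesic $\delta$, which is non-separating. Let $\gamma$ meet $\delta$ once, and put $Y=T_\gamma^3X$. Choose $\alpha\colon H_1(S)\to\Z/2$ with $\alpha(\delta)=0$ and $\alpha(\gamma)=1$, and let $\hat X,\hat Y$ be the corresponding double covers.

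The shortest geodesic $\delta$ of $X$ lifts to a closed curve. The shortest geodesic $T_\gamma^3\delta$ of $Y$, which has the same length, does not. So $\hat X$ and $\hat Y$ have different systoles. Nevertheless, pulling back the pairs $(C,T_\gamma^3C)$, $C\in H$, embeds $H$ in $\Psi^{-1}(\hat X,\hat Y)$.
\end{remark}

\begin{remark}\label{rSard}
By Sard's theorem, almost every $(X,Y)\in\TT\times\TT$ is a regular value of $\Psi$. For such a pair, $\chi_X\cap\chi_Y$ is discrete.
\end{remark}

\section{Epstein surfaces}\label{sEpstein}

\subsection{Moving frames}
Write $\HH^3=\PSL(2,\C)/\PSU(2)$, with base point $o$. For a smooth map $F$ from a manifold to $\PSL(2,\C)$, split
\[
F^{-1}dF=A+\Phi,\qquad \Phi=\frac12\begin{pmatrix}e_3&e_1-ie_2\\ e_1+ie_2&-e_3\end{pmatrix},
\]
into its skew-Hermitian and Hermitian parts. The map $u=F\cdot o$ pulls the hyperbolic metric back to $e_1^2+e_2^2+e_3^2$. We orient $\HH^3$ so that $u^*\vol=e_1\wedge e_2\wedge e_3$. Multiplying out gives
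\begin{equation}\label{eVol}
\tr(\Phi\wedge\Phi\wedge\Phi)=\tfrac{3i}2\,u^*\vol .
\end{equation}
For a matrix-valued $1$-form $\beta$, put $d_A\beta=d\beta+A\wedge\beta+\beta\wedge A$. The Maurer--Cartan equation splits as
\begin{equation}\label{eFlat}
dA+A\wedge A+\Phi\wedge\Phi=0,\qquad d_A\Phi=0 .
\end{equation}

\subsection{Epstein frames}
Let $C\in\PP_X$ and $t>0$. With $v$ as in \eqref{eODE}, let $F$ be the matrix of determinant one with columns
\[
F_1=(t\lambda)^{1/2}\,v,\qquad F_2=(t\lambda)^{-1/2}\,(v'+i\lambda v).
\]

\begin{lemma}\label{lFrame}
We have $F\circ\gamma=\rho(\gamma)\,F\,\diag(|j|/j,\;j/|j|)$ for each deck transformation $\gamma$. Moreover,
\begin{equation}\label{eFrame}
F^{-1}dF=\begin{pmatrix}a&b\\ c&-a\end{pmatrix},\qquad \Re a=0,\quad b=t^{-1}(\bar\theta+p\,\theta),\quad c=t\,\theta .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eMonodromy} gives $v'\circ\gamma=\pm\rho(\gamma)(jv'-j'v)$. The first claim now follows from $\lambda\circ\gamma=|j|^2\lambda$ and $i\lambda\bar j-j'=i\lambda j$.

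For the second, use $d\log\lambda=i(\theta-\bar\theta)$ and $v''=p\lambda^2v$ to get
\[
dF_1=-\tfrac i2(\theta+\bar\theta)F_1+t\theta F_2,\qquad
dF_2=t^{-1}(\bar\theta+p\theta)F_1+\tfrac i2(\theta+\bar\theta)F_2 .\qedhere
\]
\end{proof}

It follows that $\Ep_{C,t}=F\cdot o$ is a smooth $\rho$-equivariant map $\tilde S\to\HH^3$. It is the Epstein surface \cite{Ep84} of a constant multiple of the hyperbolic metric of $X$.

We call the matrices $F\diag(\zeta,\zeta^{-1})$ with $|\zeta|=1$ the \emph{Epstein frames}. Formula \eqref{eFrame} holds for every local field of Epstein frames, with $\theta$ and $p$ replaced by $\zeta^2\theta$ and $\zeta^{-4}p$. This replacement does not affect $\omega$ or $|p|$.

Define
\[
E_t(C)=\frac12\int_X\big(t^2+t^{-2}(|p|^2-1)\big)\,\omega+2\pi(g-1)\log t .
\]
Geometrically, the first term is half the total mean curvature of the Epstein surface; we will not need this. Below, areas are taken over a fundamental domain and counted with multiplicity.

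\begin{lemma}\label{lArea}
Suppose that $t\ge1$ and $t^2\ge\|C\|$. Then $\Ep_{C,t}$ is $\frac32t$-Lipschitz for the hyperbolic metric of $X$, and
\[
E_t(C)-\tfrac12\Area(\Ep_{C,t})\ \ge\ t^{-2}\int_X|p|^2\,\omega-2\pi(g-1).
\]
\end{lemma}

\begin{proof}
By \eqref{eFrame}, we have $e_3=0$ and
\[
e_1+ie_2=c+\bar b=(t+t^{-1})\,\theta+t^{-1}\bar p\,\bar\theta .
\]
Since $|p|\le t^2$, this form is bounded by $3t|\theta|$, and $e_1\wedge e_2=\big((t+t^{-1})^2-t^{-2}|p|^2\big)\omega$ is positive. So $e_1\wedge e_2$ is the area element, and
\[
E_t(C)-\tfrac12\Area(\Ep_{C,t})=\int_X\big(t^{-2}|p|^2-1-t^{-2}\big)\,\omega+2\pi(g-1)\log t .
\]
The inequality follows because $t\ge1$.
\end{proof}

\section{The renormalized volume}\label{sVolume}

Let $(C,D)\in\Bop$ lie over $(X,Y)$. Normalize the developing maps so that the two holonomy homomorphisms are equal, say to $\rho$. Being non-elementary, $\rho$ contains two loxodromic elements with no common fixed point. Their attracting and repelling fixed points determine the element of $\PSL(2,\C)$ that conjugates one holonomy to the other. So the normalization is unique up to a simultaneous conjugation, and it can be made smoothly in families.

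For $t>0$, put $u_0=\Ep_{D,t}$ and $u_1=\Ep_{C,t}$. Let
\[
U\colon[0,1]\times\tilde S\to\HH^3
\]
be the homotopy from $u_0$ to $u_1$ along constant-speed geodesics. It is smooth and $\rho$-equivariant, so $U^*\vol$ descends to $M=[0,1]\times S$. Since $X$ and $Y$ have opposite orientations, we can orient $M$ so that
\begin{equation}\label{eOrient}
\partial M=X\sqcup Y\quad\text{with their complex orientations.}
\end{equation}
Define
\[
V_t(C,D)=\int_MU^*\vol,\qquad W(C,D)=E_t(C)+E_t(D)-V_t(C,D).
\]
This is a smooth function of $(C,D)$ and $t$. We show next that it does not depend on $t$.

\subsection{The first variation}
Consider a smooth path $(C_s,D_s,t_s)$, and denote $d/ds$ by a dot. On each of the two surfaces, write $\dot\theta=\alpha\theta+\mu\bar\theta$ for a local choice of $\theta$ that is smooth in $s$. Thus $\mu$ is the Beltrami coefficient of the variation of the complex structure. The functions $p\mu$ and $|\mu|$ do not depend on the choice of $\theta$, and $\mu=0$ if the complex structure is constant.

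\begin{proposition}\label{pVariation}
Along such a path,
\[
\dot W=2\Re\int_{X\sqcup Y}p\,\mu\,\omega .
\]
In particular, $W$ is independent of $t$, and it is constant along smooth paths in a fiber of $\Psi$.
\end{proposition}

\begin{proof}
We first choose frames. Let $J$ be the parameter interval. Consider the triples $(s,x,F)\in J\times\tilde M\times\PSL(2,\C)$ with $F\cdot o=U_s(x)$, and identify $(s,x,F)$ with $(s,\gamma x,\rho_s(\gamma)F)$. They form a principal $\PSU(2)$-bundle over $J\times M$. Over $J\times\partial M$, the Epstein frames form a circle subbundle. Choose a connection that preserves this subbundle there.

We use only local sections $F$ that are parallel in the $J$-direction and that consist of Epstein frames along the boundary. Write $F^{-1}dF=A+\Phi$, where $d$ differentiates along $M$ only. This form is unchanged by left multiplication by $\rho_s(\gamma)$. Two of our sections differ by a $\PSU(2)$-valued function independent of $s$, which conjugates both $\Phi$ and $\dot A$. Hence $\tr(\Phi\wedge\dot A)$ is a globally defined $2$-form on $M$.

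Differentiating the first equation in \eqref{eFlat} gives $d_A\dot A=-\dot\Phi\wedge\Phi-\Phi\wedge\dot\Phi$. Since $d_A\Phi=0$,
\[
d\tr(\Phi\wedge\dot A)=-\tr(\Phi\wedge d_A\dot A)=2\tr(\Phi\wedge\Phi\wedge\dot\Phi)=\frac23\,\frac d{ds}\tr(\Phi\wedge\Phi\wedge\Phi).
\]
By \eqref{eVol} and Stokes' theorem, $\dot V=\frac1i\int_{\partial M}\tr(\Phi\wedge\dot A)$.

On $\partial M$ we have \eqref{eFrame}. There $\Phi$ has zero diagonal, with $2\Phi_{21}=c+\bar b$ and $2A_{12}=b-\bar c$. Therefore
\begin{equation}\label{eVdot}
\dot V=\frac12\int_{\partial M}\Im\big((c+\bar b)\wedge(\dot b-\dot{\bar c})\big).
\end{equation}
For any complex $1$-form $\beta$ we have $\Im(\bar\beta\wedge\dot\beta)=\frac d{ds}\big(\frac i2\beta\wedge\bar\beta\big)$. So the integrand in \eqref{eVdot} equals
\[
\frac d{ds}\Big(\tfrac i2\,b\wedge\bar b+\tfrac i2\,c\wedge\bar c+\Im(c\wedge b)\Big)+2\Im(b\wedge\dot c).
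\]
Using \eqref{eFrame} and $\theta\wedge\bar\theta=-2i\omega$, we find
\begin{gather*}
\tfrac i2\,b\wedge\bar b=t^{-2}(|p|^2-1)\,\omega,\qquad \tfrac i2\,c\wedge\bar c=t^2\omega,\qquad \Im(c\wedge b)=-2\omega,\\
\Im(b\wedge\dot c)=2(\dot t/t)\,\omega+\dot\omega-2\Re(p\mu)\,\omega .
\end{gather*}
The terms in $\dot\omega$ cancel. Integrating with the orientations \eqref{eOrient}, we obtain
\[
\dot V=\frac d{ds}\big(E_t(C)+E_t(D)\big)-2\Re\int_{X\sqcup Y}p\,\mu\,\omega .\qedhere
\]
\end{proof}

\subsection{Properness}
Fix a fundamental polygon $P\subset\tilde S$ with piecewise smooth boundary.

\begin{lemma}\label{lIso}
We have $\displaystyle |V_t(C,D)|\le\frac12\sum_{i=0,1}\big(\Area(u_i)+\length(u_i|_{\partial P})\big)$.
\end{lemma}

\begin{proof}
In upper half-space coordinates $(x_1,x_2,x_3)$, the volume form is $\pm d\big(\frac12x_3^{-2}\,dx_1\wedge dx_2\big)$. This primitive has norm $1/2$ at every point. By Stokes' theorem, $|V_t|$ is at most half the area of $U$ restricted to the boundary of $[0,1]\times P$. The top and bottom contribute the areas of $u_1$ and $u_0$.

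It remains to bound the area of the ruled surface over $\partial P$. Let a prime denote the derivative along $\partial P$, and consider a ruling of length $L>0$. The component of $U'$ normal to the ruling is a Jacobi field. At distance $l$ from the start of the ruling, its norm is at most
\[
\frac{\sinh(L-l)}{\sinh L}\,|u_0'|+\frac{\sinh l}{\sinh L}\,|u_1'| .
\]
Each of the two coefficients has integral $\tanh(L/2)<1$ over $[0,L]$. Rulings of length zero contribute nothing. So the ruled surface has area at most $\int_{\partial P}(|u_0'|+|u_1'|)$.
\end{proof}

Put $N(C,D)=\max\{1,\|C\|,\|D\|\}$.

\begin{proposition}\label{pProper}
For each compact set $K\subset\TT\times\TT^*$ there is $k>0$ such that
\[
W+k\ \ge\ N/k\qquad\text{on }\Psi^{-1}(K).
\]
In particular, $\Psi^{-1}(K)\cap\{W\le R\}$ is compact for every $R$.
\end{proposition}

\begin{proof}
The positive constants $k_1,k_2,k_3$ below depend only on $K$. We evaluate $W$ with $t=\sqrt N$. By Lemma~\ref{lArea}, the curves $u_i|_{\partial P}$ have length at most $k_1\sqrt N$. Lemmas~\ref{lArea} and~\ref{lIso} then give
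\[
W\ \ge\ \frac1N\int_{X\sqcup Y}|p|^2\,\omega-4\pi(g-1)-k_1\sqrt N .
\]
Any two continuous norms on a finite-rank vector bundle are uniformly equivalent over a compact set. Hence the integral is at least $k_2(\|C\|^2+\|D\|^2)\ge k_2(N^2-1)$. Thus
\[
W\ge k_2N-k_1\sqrt N-k_3,
\]
which gives the inequality. The last claim follows because $\Bop$ is closed in $\PP\times\PP^*$.
\end{proof}

\begin{remark}
If $X$ and $Y$ have the same orientation, one sign in \eqref{eOrient} changes. The conserved quantity becomes $E_t(C)-E_t(D)-V_t$. Its leading terms can cancel, which leaves room for Theorem~\ref{tCounter}.
\end{remark}

\section{The discreteness}\label{sDiscrete}

\begin{proposition}\label{pDiscrete}
For all $X\in\TT$ and $Y\in\TT^*$, the fiber $\Psi^{-1}(X,Y)$ is discrete. Equivalently, $\chi_X\cap\chi_Y$ is discrete.
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of the analytic set $\Psi^{-1}(X,Y)\subset\C^{6g-6}$. By Proposition~\ref{pVariation}, $W$ is constant on the connected manifold of regular points of $Z$, and hence on $Z$. By Proposition~\ref{pProper}, $Z$ is compact. So $Z$ is a point, and the fiber is discrete by (C1).
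\end{proof}

By (C3), it follows that $\Psi\colon\Bop\to\TT\times\TT^*$ is a local branched covering map.

\section{The completeness}\label{sComplete}

\subsection{Lifting paths}

\begin{proposition}\label{pLift}
Let $\sigma\colon[0,1]\to\TT\times\TT^*$ be a piecewise real-analytic path. There are constants $k,L>0$ such that every point over $\sigma(0)$ is the initial point of a lift of $\sigma$ to $\Bop$ along which $\log(W+k)$ is $L$-Lipschitz.
\end{proposition}

\begin{proof}
Take $k$ from Proposition~\ref{pProper} for $K=\sigma([0,1])$. The Beltrami coefficients $\mu$ are bounded along $\sigma$. So Propositions~\ref{pVariation} and~\ref{pProper} give a constant $L$ such that
\[
|\dot W|\le (L/k)\,N\le L\,(W+k)
\]
along every smooth lift of a part of $\sigma$. Call a partial lift \emph{controlled} if $\log(W+k)$ is $L$-Lipschitz along it.

We claim that, for $s_0<1$, every point $x_0$ over $\sigma(s_0)$ starts a controlled lift over some interval $[s_0,s_0+\epsilon]$. Extend the analytic piece of $\sigma$ to the right of $s_0$ holomorphically to a disk about $s_0$. The set $\{(s,x):\Psi(x)=\sigma(s)\}$ is locally defined by $6g-6$ equations in $6g-5$ variables. By (C2), it contains a non-constant holomorphic disk $w\mapsto(s(w),x(w))$ centered at $(s_0,x_0)$.

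The function $s(w)$ is non-constant, because the fibers of $\Psi$ are discrete. After a change of coordinate, $s(w)=s_0+w^m$. Then $s\mapsto x\big((s-s_0)^{1/m}\big)$ is a continuous lift. It is smooth for $s>s_0$, and hence controlled. This proves the claim.

By Zorn's lemma, the given initial point has a maximal controlled lift. Suppose that its domain is a half-open interval $[0,s_1)$. Since $W$ is bounded along the lift, the lift stays in a compact set, by Proposition~\ref{pProper}. Its set of accumulation points as $s\to s_1$ is then non-empty and connected, and it lies in the discrete fiber over $\sigma(s_1)$. So this set is one point, and the lift extends to $s_1$, a contradiction. The domain is therefore a closed interval, and by the claim it is $[0,1]$.
\end{proof}

Any two points of $\TT\times\TT^*$ are joined by a piecewise real-analytic path. So Propositions~\ref{pDiscrete} and~\ref{pLift} prove Theorem~\ref{tCovering}.

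\subsection{Cardinalities of the intersections}

\begin{proof}[Proof of Theorem~\ref{tOpposite}]
The intersection is closed by (H2) and discrete by Proposition~\ref{pDiscrete}. It remains to show that $\Psi^{-1}(X,Y)$ is infinite.

By Tanigawa's theorem \cite{Tg97}, there are infinitely many distinct structures $C_1,C_2,\dots$ on $X$ with Fuchsian holonomy. Normalize each holonomy to lie in $\PSL(2,\mathbb R)$. The complex conjugate of the developing map of $C_i$ then defines a structure $\overline C_i$ on $\overline X\in\TT^*$ with the same holonomy. So the pairs $(C_i,\overline C_i)$ are distinct points of the closed discrete fiber over $(X,\overline X)$. By Proposition~\ref{pProper}, $W(C_i,\overline C_i)\to\infty$.

Fix a piecewise real-analytic path from $(X,\overline X)$ to $(X,Y)$, and lift it from each of these points by Proposition~\ref{pLift}. Along each lift, $\log(W+k)$ changes by at most $L$. Hence $W$ is unbounded on $\Psi^{-1}(X,Y)$, and this fiber is infinite.
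\end{proof}

\begin{thebibliography}{GKM00}

\bibitem[Ba23]{Ba23} S. Baba, \emph{Bers' simultaneous uniformization and the intersection of Poincar\'e holonomy varieties}, Geom. Funct. Anal. 33 (2023); arXiv:2103.04499.

\bibitem[Ba25]{Ba25} S. Baba, \emph{Intersection number of holonomy varieties of $\CP^1$-structures}, arXiv:2502.11322.

\bibitem[BB24]{BB24} M. Bridgeman and K. Bromberg, \emph{Epstein surfaces, $W$-volume, and the Osgood--Stowe differential}, arXiv:2402.15065.

\bibitem[Be60]{Be60} L. Bers, \emph{Simultaneous uniformization}, Bull. Amer. Math. Soc. 66 (1960), 94--97.

\bibitem[Be70]{Be70} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups. I}, Ann. of Math. 91 (1970), 570--600.

\bibitem[Du09]{Du09} D. Dumas, \emph{Complex projective structures}, Handbook of Teichm\"uller theory, Vol. II, Eur. Math. Soc., 2009, 455--508.

\bibitem[Du17]{Du17} D. Dumas, \emph{Holonomy limits of complex projective structures}, Adv. Math. 315 (2017), 427--473.

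\bibitem[DW26]{DW26} P. Dimakis and R. Wentworth, \emph{Discreteness of real $\mathrm{SL}_n$-opers}, arXiv:2610.07453.

\bibitem[Ea81]{Ea81} C. Earle, \emph{On variation of projective structures}, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 87--99.

\bibitem[Ep84]{Ep84} C. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic $3$-space}, preprint, Princeton, 1984.

\bibitem[Fa83]{Fa83} G. Faltings, \emph{Real projective structures on Riemann surfaces}, Compositio Math. 48 (1983), 223--269.

\bibitem[GKM00]{GKM00} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000), 625--704.

\bibitem[He75]{He75} D. Hejhal, \emph{Monodromy groups and linearly polymorphic functions}, Acta Math. 135 (1975), 1--55.

\bibitem[Hu81]{Hu81} J. Hubbard, \emph{The monodromy of projective structures}, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 257--275.

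\bibitem[KS08]{KS08} K. Krasnov and J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic $3$-manifolds}, Comm. Math. Phys. 279 (2008), 637--668.

\bibitem[\L o91]{Lo91} S. \L ojasiewicz, \emph{Introduction to complex analytic geometry}, Birkh\"auser, 1991.

\bibitem[Tan26]{Tan26} S. Tan, \emph{Finiteness of Fuchsian equations with unitarizable monodromy on compact Riemann surfaces}, arXiv:2610.17116.

\bibitem[Tg97]{Tg97} H. Tanigawa, \emph{Grafting, harmonic maps and projective structures on surfaces}, J. Differential Geom. 47 (1997), 399--419.

\bibitem[TT03]{TT03} L. Takhtajan and L.-P. Teo, \emph{Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography}, Comm. Math. Phys. 239 (2003), 183--240.

\end{thebibliography}
\end{document}
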